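\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\age}{age}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\hilb}{\Hilb^n(\IC^2)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\hTheta}{\widehat{\Theta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A multiplicative McKay correspondence in quantum K-theory]
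{A multiplicative McKay correspondence for the quantum K-theory of the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The McKay correspondence identifies the Grothendieck group of the Hilbert
scheme of $n$ points in the plane with the class functions on $S_n$, but it
does not respect products. We show that quantum corrections repair this,
equivariantly for the full torus. At one explicit value of the K\"ahler
parameter, the quantum K-theory ring is the centre of the group algebra of
$S_n$, and the tautological classes and the trace are given by closed formulas.
The proof solves the Bethe equations of the Hilbert scheme by zeros of Schur
functions and evaluates their Gaudin determinant as a product over hooks. The
structure constants in the basis of Newton functions are then shown to be
positive, after normalization.
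\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of symplectic automorphisms of a vector space $V$ and
let $Y\to V/G$ be a projective symplectic resolution. The McKay correspondence
identifies $K(Y)$ with the representation ring $R(G)$ as a group, but not as a
ring. This led Nakajima \cite[Question 4.23]{N} to the following problem (see
also \cite[Problem 1.5]{GK}).

\medskip
\noindent\textbf{Ring structure problem.} Express the product of $K(Y)$ in
terms of the group $G$.
\medskip

We consider the basic case $G=S_n$, $Y=\hilb$. Here the correspondence is an
isomorphism $\Theta$ from the space $\Lambda^n$ of symmetric functions of
degree $n$ to $K(\hilb)$ \cite{BKR,H1,H2}. Boissi\`ere \cite{B} computed the
action of the tautological bundle $B_n$ on $\Lambda^n$. Koncki and
Zielenkiewicz \cite{KZ} proved his conjecture on the Adams powers of $B_n$ and
obtained a formula for the non-equivariant structure constants. The torus
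$T=(\IC^*)^2$, with characters $q,t$, acts on $\hilb$. For the symplectic
subtorus $qt=1$ the equivariant ring is related to the centre of the Hecke
algebra \cite{KPS}, just as the cohomology ring is related to the centre of the
group algebra \cite{LS,V}.

For the full torus, no description of this kind is known. In cohomology, Ruan
\cite{Ru} proposed that one should first add quantum corrections to the product
and then specialize the K\"ahler parameter. For $\hilb$ this was carried out by
Bryan and Graber \cite{BG}, using the work of Okounkov and Pandharipande
\cite{OP}: one recovers the centre of the group algebra. The purpose of this
paper is to prove a K-theoretic counterpart of their theorem.

We use the quantum K-theory defined by quasimaps \cite{PSZ,KPSZ}. Its spectrum
is given by Bethe equations, recalled in \S\ref{ss:quantum}, which depend on a
K\"ahler parameter $z$. Put $\IK:=\IQ(q,t)$. Let $QK_n$ be the specialization
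of the quantum ring at
$$
z=t,
$$
and let $\widehat{E}\in QK_n$ be the quantum class of a tautological bundle
$E$. Let $Z_n$ be the centre of $\IK[S_n]$. For a plethystic alphabet $A$, set
$$
\bS[A]:=\sum_{\sigma\in S_n}p_\sigma[A]\,\sigma,
$$
where $p_\sigma$ is the Newton function indexed by the cycle type of $\sigma$.

\begin{theorem}\label{th:A}
For every partition $\lambda$ of $n$, the zeros of the polynomial
$$
Q_\lambda(x):=s_\lambda\left[\frac{qx}{1-q}+\frac{1}{1-t}\right]
$$
solve the Bethe equations of $\hilb$ at $z=t$. There is a unique isomorphism of
$\IK$-algebras $\Psi:QK_n\to Z_n$ such that
$$
\sum_{k=0}^n(-1)^kx^{n-k}\,\Psi\big(\widehat{\wedge^kB_n}\big)
=\bS\left[\frac{qx}{1-q}+\frac{1}{1-t}\right]\cdot
\bS\left[\frac{q}{1-q}\right]^{-1}.
$$
\end{theorem}

The quantum ring carries the trace of Nekrasov and Shatashvili \cite{NS}. It
weights each solution of the Bethe equations by the inverse of its normalized
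Gaudin determinant $\cH$ (see \S\ref{ss:trace}). This trace also becomes a
group-theoretic expression.

\begin{theorem}\label{th:B}
At the zeros of $Q_\lambda$ one has
$$
\cH=(qt)^{-n(\lambda)}\prod_{\square\in\lambda}
\big(1-q^{h(\square)}\big)\big(1-t^{h(\square)}\big).
$$
Consequently, if $a\in QK_n$ and $\Psi(a)=\sum_\sigma a_\sigma\sigma$, then
$$
\Tr(a)=\frac{1}{n!}\sum_{\sigma_1\sigma_2\sigma_3=1}
\frac{a_{\sigma_1}}{\det(1-q\sigma_2)\det(1-t\sigma_3)},
$$
the determinants being taken on $\IC^n$.
\end{theorem}

The twisted partition function of genus $g$ in \cite{NS} is the sum of
$\cH^{g-1}$ over the solutions. Theorem \ref{th:B} therefore evaluates it at
$z=t$ for all $n$ and $g$.

The third result returns to the ring structure problem in its original form.
Normalize the Newton functions by
$$
\tp_\mu:=\frac{\prod_i(1-t^{\mu_i})}{z_\mu(1-t)^n}\,p_\mu .
$$
Let $K_\mu\in Z_n$ be the sum of the permutations of cycle type $\mu$, and let
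$\Xi\in Z_n$ be the inverse of $(1-t)^n\bS\big[\frac1{1-t}\big]$. Define a
product $\odot$ on $\Lambda^n\otimes\IK$ by
\begin{equation}\label{eq:odot}
\tp_\mu\odot\tp_\nu:=\sum_\pi C_{\mu\nu}^\pi\,\tp_\pi,
\qquad\text{where}\qquad
\Xi\,K_\mu K_\nu=\sum_\pi C_{\mu\nu}^\pi K_\pi .
\end{equation}

\begin{theorem}\label{th:C}\text{}
\begin{enumerate}
\item There is a unique algebra isomorphism
$\hTheta:(\Lambda^n\otimes\IK,\odot)\to QK_n$ sending the permutation
representation $\IC^n$ to $\frac{1-q^{-1}}{1-t}\widehat{B_n^*}$. It preserves
the $T$-equivariant Euler characteristic:
$\Tr\hTheta(y)=\chi(\hilb,\Theta(y))$ for all $y$.
\item For the subtorus $qt=1$, the product $\odot$ is the one induced by
$\Theta$ from the tensor product.
\item One has $n!^2\,t^{\binom n2}\,C_{\mu\nu}^\pi\in\IN[t-1]$ for all
$\mu,\nu,\pi$.
\end{enumerate}
\end{theorem}

Thus at $z=t$ the quantum corrections cancel the dependence of the ring on the
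weight of the symplectic form. Letting $t\to1$, we also find that the structure
constants of Boissi\`ere's product in the Newton basis alternate in sign with
the age (Corollary \ref{cor:sign}). We prove nothing about the classical
product for the full torus. Positivity for that product is the subject of the
open conjectures in \cite{GJ,BD,Mo}.

Several ingredients have antecedents in the theory of integrable systems. The
value $z=t$ is suggested by the Fock space Hamiltonian of \cite{FHHSY,FJMM},
which becomes a free fermion operator there. Deriving Bethe equations from
bilinear identities for tau functions is an idea of Krichever, Lipan, Wiegmann
and Zabrodin \cite{KLWZ}. The three-term relation of \S\ref{s:roots} is a form
of the discrete Ruijsenaars--Schneider equation of \cite{NRK}, and the
operators of \S\ref{ss:lax} satisfy a rank one condition as in \cite{I}. Hook
lengths appear in a similar way in the Hessian at the zeros of Wronskians of
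Hermite polynomials, in work of Conti and Masoero \cite{CM} and of Felder and
Veselov \cite{FV}.

Sections \ref{s:sym} and \ref{s:hilb} fix the notation and state the results
that we quote. Sections \ref{s:roots} and \ref{s:gaudin}, which use no
geometry, solve the Bethe equations and compute $\cH$. The three theorems are
deduced in Sections \ref{s:mckay} and \ref{s:pos}, and Section \ref{s:tables}
gives examples.

\section{Symmetric functions}\label{s:sym}

\subsection{Partitions and bases} (\cite{Ma})

The cell $\square$ in row $i$ and column $j$ of a partition $\lambda$ has
\emph{content} $c(\square):=j-i$ and \emph{hook length} $h(\square)$. We write
$l(\lambda)$ for the number of parts and put
$$
n(\lambda):=\sum_i(i-1)\lambda_i,\qquad
\kappa(\lambda):=\sum_\square c(\square),\qquad
h(\lambda):=\prod_\square h(\square).
$$
For $\lambda\vdash n$ one has
$\sum_\square h(\square)=n+2n(\lambda)+\kappa(\lambda)$.

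The rim hooks of size $h$ which can be removed from $\lambda$ are in bijection
with the cells of hook length $h$. The contents of such a rim hook are $h$
consecutive integers, and they determine it.

We denote by $p_\lambda$, $h_k$, $e_k$, $s_\lambda$ the Newton, complete,
elementary and Schur functions in $\Lambda=\IQ[p_1,p_2,\ldots]$. The scalar
product is $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda$, and
$e_k^\perp$ is the adjoint of multiplication by $e_k$. We put
$\partial:=e_1^\perp=\partial/\partial p_1$. The Frobenius map identifies
$R(S_n)\otimes\IQ$ with $\Lambda^n$. It sends the irreducible representation
$V^\lambda$, of character $\chi^\lambda$, to $s_\lambda$, and it sends $\IC^n$
to $h_{n-1}h_1$.

\subsection{Plethystic substitutions} (\cite{Ma})

An \emph{alphabet} $A$ with values in a $\IQ$-algebra $R$ is a homomorphism
$\Lambda\to R$, written $y\mapsto y[A]$. A rational expression in the
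indeterminates $q,t,x$ defines an alphabet: $p_k[A]$ is obtained by raising
each indeterminate to the power $k$. For $u\in R$, the alphabets $A\pm u$ are
given by $p_k[A\pm u]=p_k[A]\pm u^k$. The letter $X$ denotes the identity of
$\Lambda$. We shall use the formulas \cite[I.3, Examples 2 and 3]{Ma}
\begin{equation}\label{eq:hook}
s_\lambda\left[\frac1{1-q}\right]=
\frac{q^{n(\lambda)}}{\prod_\square(1-q^{h(\square)})},\qquad
s_\lambda\left[\frac{x-1}{1-q}\right]=
s_\lambda\left[\frac1{1-q}\right]\prod_\square\big(x-q^{c(\square)}\big).
\end{equation}
By the Frobenius character formula,
\begin{equation}\label{eq:central}
\bS[A]\text{ acts on }V^\lambda\text{ by the scalar }h(\lambda)\,s_\lambda[A].
\end{equation}

\subsection{A bilinear identity}

Call $\tau$ a \emph{Wronskian} if it is the Wronskian
$\Wr(\phi_1,\ldots,\phi_N)$, with respect to $\partial$, of linear combinations
$\phi_i$ of the $h_m$. Since $\partial h_m=h_{m-1}$, the Jacobi--Trudi formula
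says that $s_\lambda$ is, up to sign, the Wronskian of the
$h_{\lambda_i+N-i}$. Removing a rim hook of size $h$ lowers one of these
indices by $h$. Hence $s_\lambda+\varepsilon s_\mu$ is a Wronskian for every
scalar $\varepsilon$, whenever $\lambda/\mu$ is a rim hook.

The next lemma is a case of the differential Fay identity for tau functions.

\begin{lemma}\label{lem:fay}
If $\tau$ is a Wronskian and $\tau[A]=0$, then for all $u,v$
$$
uv\,(\partial\tau)[A]\;\tau[A+u-v]=(v-u)\,\tau[A+u]\;\tau[A-v].
$$
\end{lemma}

\begin{proof}
Treat $u,v$ as indeterminates. Write $\tau_u:=\tau[X-u]$, $\tau_v:=\tau[X-v]$
and $\tau_{uv}:=\tau[X-u-v]$, and put $a:=e^{p_1/u}$, $b:=e^{p_1/v}$. Since
$\phi_i[X-u]=(1-u\partial)\phi_i$, we have
\begin{gather*}
\Wr(\phi,a)=u^{-N}a\,\tau_u,\qquad \Wr(\phi,b)=v^{-N}b\,\tau_v,\\
\Wr(\phi,a,b)=(v^{-1}-u^{-1})(uv)^{-N}ab\,\tau_{uv}.
\end{gather*}
Jacobi's identity
$\Wr\big(\Wr(\phi,a),\Wr(\phi,b)\big)=\Wr(\phi)\Wr(\phi,a,b)$ becomes
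$$
uv\,(\tau_u\,\partial\tau_v-\tau_v\,\partial\tau_u)
=(u-v)(\tau\,\tau_{uv}-\tau_u\tau_v).
$$
Evaluate this polynomial identity on the alphabet $A+u$.
\end{proof}

\section{Hilbert schemes on the affine plane}\label{s:hilb}

\subsection{The McKay correspondence} (\cite{B,BKR,H1,H2})

The fixed points $\xi_\lambda$ of $T$ on $\hilb$ are indexed by the partitions
of $n$. The weights of $B_n$ at $\xi_\lambda$ are the $t^{i-1}q^{j-1}$ for
$(i,j)\in\lambda$. The Procesi bundle splits as
$\bigoplus_\mu V^\mu\otimes P_\mu$. The McKay map is given by
$\Theta(s_\mu)=P_\mu^*$, and these classes form a basis of $K_T(\hilb)$ over
$\IQ[q^{\pm1},t^{\pm1}]$. Under the derived equivalence, $P_\mu^*$ corresponds
to the free module $V^\mu\otimes\cO(\IC^{2n})$. Therefore
\begin{equation}\label{eq:euler}
\chi(\hilb,\Theta(y))=
\left\langle y,\,h_n\left[\frac{X}{(1-q)(1-t)}\right]\right\rangle .
\end{equation}

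By Haiman's theorem, the fibre of the Procesi bundle at $\xi_\lambda$ has the
modified Macdonald polynomial $\tH_\lambda(q,t)$ as its character. So
$\Theta(y)$ restricts to $\langle y,\tH_\lambda(q^{-1},t^{-1})\rangle$ at
$\xi_\lambda$. For $qt=1$, Macdonald polynomials reduce to Schur functions
\cite[VI.8]{Ma}, and this restriction becomes
\begin{equation}\label{eq:theta}
\theta_\lambda(y):=\left\langle y,\,s_\lambda\left[\frac{X}{1-t}\right]
\right\rangle\Big/s_\lambda\left[\frac1{1-t}\right].
\end{equation}
As $\Theta(h_{n-1}h_1)=B_n^*$, we have
$\theta_\lambda(h_{n-1}h_1)=\sum_\square t^{c(\square)}$.

\subsection{Quantum K-theory} (\cite{AO,FJMM,KPSZ,PSZ})\label{ss:quantum}

Put $\hbar:=qt$. A vector $\bx=(x_1,\ldots,x_n)$ over an extension of $\IK$ is
\emph{admissible} if
$$
x_i\notin\{0,1,\hbar^{-1}\}\quad\text{for all }i,\qquad
x_i/x_j\notin\{1,q,t,\hbar\}\quad\text{for all }i\neq j.
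$$
Write $f(x):=\prod_j(x-x_j)$. The \emph{Bethe equations} of $\hilb$ are
\begin{equation}\label{eq:bethe}
\beta_i(\bx):=-\frac{x_i-1}{x_i-\hbar^{-1}}\cdot
\frac{f(x_i/q)\,f(x_i/t)\,f(\hbar x_i)}{f(qx_i)\,f(tx_i)\,f(x_i/\hbar)}=z,
\qquad i=1,\ldots,n.
\end{equation}
By a \emph{solution} we always mean an admissible one, taken up to permutation.

Counting quasimaps defines a commutative and associative deformation of the
tensor product on the localized ring $K_T(\hilb)[[z]]$. To each symmetric
Laurent polynomial $F$ in $n$ variables it attaches a \emph{quantum
tautological class} $\widehat F$, which deforms $F(B_n)$. We need only the
following two facts. In the first, the usual K\"ahler parameter has been
rescaled by a sign and a power of $\hbar^{1/2}$.

\begin{theorem}\label{th:quoted}\text{}
\begin{enumerate}
\item \emph{(\cite{PSZ,KPSZ,AO})} The characters of the quantum ring are given
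by $\widehat F\mapsto F(\bx_\lambda(z))$ for $\lambda\vdash n$. Here
$\bx_\lambda(z)$ is a solution of \eqref{eq:bethe} which tends to the weights
of $B_n$ at $\xi_\lambda$ as $z\to0$.
\item \emph{(\cite{FJMM})} For generic $z$, the number of solutions of
\eqref{eq:bethe} is at most the number of partitions of $n$.
\end{enumerate}
\end{theorem}

Let us indicate how (2) is contained in \cite{FJMM}. That paper realizes the
degree $n$ part of the Fock module, for a generic twist parameter, as a
quotient $Sh_{1,n}/J$. The space $Sh_{1,n}$ consists of symmetric rational
functions and is a module over the symmetric Laurent polynomials. Evaluation at
a solution is a non-zero linear form vanishing on $J$, and distinct solutions
give independent forms.

Let $\cO$ be the local ring of $\IK[z]$ at $z=t$. Let $\cQ_n$ be the
$\cO$-algebra generated by the classes $\widehat F$ inside the quantum ring
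over Laurent series in $z$. We define
$$
QK_n:=\cQ_n/(z-t)\cQ_n .
$$

\subsection{The trace} (\cite{NS})\label{ss:trace}

For an admissible $\bx$, put
$$
\rho(\gamma):=\prod_{i,j}\Big(1-\gamma\frac{x_i}{x_j}\Big),\qquad
\rho_0:=\prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big).
$$
The \emph{normalized Gaudin determinant} is
\begin{equation}\label{eq:H}
\cH(\bx):=\det\left(\frac{\partial\log\beta_i}{\partial\log x_j}\right)\cdot
\frac{\rho(q)\rho(t)}{\rho_0\,\rho(\hbar)}\prod_i(1-x_i^{-1})(1-\hbar x_i).
\end{equation}
The factor following the determinant is the K-theoretic Euler class of the
tangent bundle in the quiver description of $\hilb$. The trace is
$\Tr\widehat F:=\sum_\bx F(\bx)/\cH(\bx)$, where $\bx$ runs over the spectrum
of the ring.

\section{The Bethe roots at $z=t$}\label{s:roots}

In this section and the next, $\lambda\vdash n$ is fixed. We write
$$
A=A(x):=\frac{qx}{1-q}+\frac1{1-t},\qquad A_0:=\frac{q}{1-q},\qquad
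f(x):=\frac{Q_\lambda(x)}{s_\lambda[A_0]}.
$$
The polynomial $f$ is monic of degree $n$. Let $\bx^\lambda=(x_1,\ldots,x_n)$
be its zeros in $\Kbar$. Their product is
\begin{equation}\label{eq:d}
d:=x_1\cdots x_n=(-q)^{-n}\,
s_\lambda\left[\frac1{1-t}\right]\Big/s_\lambda\left[\frac1{1-q}\right].
\end{equation}
With $y=1/(\hbar x)$, homogeneity gives
$Q_\lambda(x)=(qx)^ns_\lambda\big[\frac{ty}{1-t}+\frac1{1-q}\big]$. This yields
a symmetry:
\begin{equation}\label{eq:sym}
\text{exchanging $q$ and $t$ replaces the zeros $x_i$ by the $1/(\hbar x_i)$.}
\end{equation}

\subsection{Admissibility}

\begin{lemma}\label{lem:simple}
The zeros of $f$ are simple and different from $0$, $1$ and $\hbar^{-1}$.
\end{lemma}

\begin{proof}
Choose an irrational $\alpha>0$ and a valuation of $\Kbar$, trivial on $\IQ$,
for which $q$ and $t$ have values $1$ and $\alpha$. After completion,
$Q_\lambda(x)$ is the Schur function of the variables $q^jx$ ($j\geq1$) and
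$t^k$ ($k\geq0$).

Fix $j\geq1$ and $k\geq0$, put $i:=j+k$, and substitute $x=q^{-j}t^ky$ with $y$
of value $0$. Order the variables by increasing value. There is exactly one
tie, between $t^ky$ and $t^k$, and these occupy the places $i$ and $i+1$. The
monomials of least value in $s_\lambda$ are those having exponent $\lambda_l$
at every place $l\neq i,i+1$. Their sum is a monomial in $q,t$ times
$$
s_{(\lambda_i,\lambda_{i+1})}(y,1)
=y^{\lambda_{i+1}}\big(1+y+\cdots+y^{\lambda_i-\lambda_{i+1}}\big).
$$
Hence $f$ has $\lambda_i-\lambda_{i+1}$ distinct zeros of value $k\alpha-j$.

There are $i$ pairs $(j,k)$ with sum $i$, and
$\sum_ii(\lambda_i-\lambda_{i+1})=n$. So we have found all the zeros. None of
their values is that of $0$, $1$ or $\hbar^{-1}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $F\in\IK[x]$ be a non-constant monic factor of $f$, and let $\Sigma(F)$ be
the sum of its zeros. Then $(1-t)\Sigma(F)$ is a non-zero element of $\IQ(q)$.
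Moreover,
\begin{equation}\label{eq:sums}
\sum_ix_i=\frac{1-q^{-1}}{1-t}\sum_\square q^{c(\square)},\qquad
\sum_ix_i^{-1}=\frac{1-t}{1-q^{-1}}\sum_\square t^{c(\square)}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\IK$ as the field of rational functions in $t$ over $\IQ(q)$. The
coefficient of $x^{n-k}$ in $f$ is a linear combination, over $\IQ(q)$, of the
products $\prod_i(1-t^{\mu_i})^{-1}$ with $\mu\vdash k$. Its only poles are at
roots of unity. At a primitive $m$-th root of unity the pole has order at most
$k/m$, and at $t=\infty$ the coefficient vanishes to order at least $k$.

It follows that the zeros of $f$ have valuation at least $-1/m$ at a primitive
$m$-th root of unity, at least $1$ at infinity, and at least $0$ elsewhere. The
same bounds hold for $\Sigma(F)$. But $\Sigma(F)$ lies in $\IK$, so its
valuations are integers. Thus it vanishes at infinity, and its only possible
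pole is a simple one at $t=1$. This means that $(1-t)\Sigma(F)\in\IQ(q)$.

At $t=q^{-1}$ we have $A=q\frac{x-1}{1-q}$, so \eqref{eq:hook} gives
\begin{equation}\label{eq:special}
f(x)\big|_{t=q^{-1}}=\prod_\square\big(x-q^{c(\square)}\big).
\end{equation}
Hence $\Sigma(F)$ specializes to a non-empty sum of powers of $q$, and is not
zero. Taking $F=f$ gives the first formula in \eqref{eq:sums}. The second
follows by \eqref{eq:sym}.
\end{proof}

\begin{proposition}\label{prop:adm}
The vector $\bx^\lambda$ is admissible.
\end{proposition}

\begin{proof}
Suppose that $x_i=\gamma x_j$ with $\gamma\in\IK$. Let $F_i,F_j$ be the minimal
polynomials of $x_i,x_j$ over $\IK$. Then $\Sigma(F_i)=\gamma\Sigma(F_j)$, so
$\gamma\in\IQ(q)$ by Lemma \ref{lem:sum}. By \eqref{eq:sym} we also have
$\gamma\in\IQ(t)$. Hence $\gamma\in\IQ$, which excludes $q$, $t$ and $\hbar$.
Lemma \ref{lem:simple} gives the remaining conditions.
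\end{proof}

\subsection{A three-term relation}

We prove the Bethe equations together with a first order deformation of them,
which will be used in \S\ref{s:gaudin}. Given vectors $\bx^-,\bx^0,\bx^+$, let
$f_-,f_0,f_+$ be the monic polynomials with these zeros. Define
$$
E_i(\bx^-,\bx^0,\bx^+):=\left.-\frac{x-1}{x-\hbar^{-1}}\cdot
\frac{f_0(x/q)}{f_0(qx)}\cdot\frac{f_+(x/t)}{f_+(x/\hbar)}\cdot
\frac{f_-(\hbar x)}{f_-(tx)}\,\right|_{x=x_i^0}.
$$
Then $E_i(\bx,\bx,\bx)=\beta_i(\bx)$.

Let $\mu$ be obtained from $\lambda$ by removing a rim hook of size $h$. Over
$\Kbar[\varepsilon]/(\varepsilon^2)$, let $\bx(\varepsilon)$ be the vector of
zeros of $Q_\lambda+\varepsilon Q_\mu$ which lifts $\bx^\lambda$.

\begin{proposition}\label{prop:three}
For all $i$,
$$
E_i\big(\bx(t^h\varepsilon),\bx(\varepsilon),\bx(t^{-h}\varepsilon)\big)=t.
$$
In particular, $\bx^\lambda$ is a solution of \eqref{eq:bethe} at $z=t$.
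\end{proposition}

\begin{proof}
Consider the Wronskian $\tau:=(s_\lambda+\varepsilon s_\mu)/s_\lambda[A_0]$,
and let $f_-,f_0,f_+$ correspond to the three vectors in the statement. We have
$$
A(x/q)=A+x,\quad A(qx)=A-qx,\quad tA(x/t)=A-1,\quad t^{-1}A(tx)=A+t^{-1}.
$$
Since $s_\lambda$ and $s_\mu$ are homogeneous of degrees $n$ and $n-h$, it
follows that
\begin{align*}
\tau[A+x]&=f_0(x/q), & \tau[A-qx]&=f_0(qx),\\
\tau[A-1]&=t^nf_+(x/t), & \tau[A+t^{-1}]&=t^{-n}f_-(tx),\\
\tau[A+x-1]&=t^nf_+(x/\hbar), & \tau[A+t^{-1}-qx]&=t^{-n}f_-(\hbar x).
\end{align*}
Let $x$ be a zero of $f_0=\tau[A]$. Apply Lemma \ref{lem:fay} with
$(u,v)=(x,1)$ and with $(u,v)=(t^{-1},qx)$:
\begin{align}
x\,(\partial\tau)[A]\,f_+(x/\hbar)&=(1-x)\,f_0(x/q)\,f_+(x/t),\label{eq:a}\\
qx\,(\partial\tau)[A]\,f_-(\hbar x)&=(\hbar x-1)\,f_0(qx)\,f_-(tx).\notag
\end{align}
The right-hand sides are invertible by Proposition \ref{prop:adm}. Dividing one
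equation by the other gives $E_i=\hbar/q=t$.
\end{proof}

\section{The Gaudin determinant}\label{s:gaudin}

\begin{theorem}\label{th:gaudin}
One has $\cH(\bx^\lambda)^{-1}=
s_\lambda\big[\frac1{1-q}\big]\,s_\lambda\big[\frac1{1-t}\big]$.
\end{theorem}

We first extract the hook lengths from the Jacobian. The determinant that
remains is then computed with a Lax operator.

\subsection{The hook factors}

Let $J_-,J_0,J_+$ be the Jacobian matrices of the $\log E_i$ with respect to
the logarithms of the entries of $\bx^-,\bx^0,\bx^+$, taken at
$(\bx^\lambda,\bx^\lambda,\bx^\lambda)$. Put $J(w):=w^{-1}J_-+J_0+wJ_+$. The
Jacobian matrix in \eqref{eq:H} is $J(1)$.

\begin{lemma}\label{lem:hill}
$\det J(1)=\det J_+\cdot\prod_\square
\big(1-t^{h(\square)}\big)\big(1-t^{-h(\square)}\big)$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
(J_+)_{ij}=(J_-)_{ji}&=\frac{(q-1)t\,x_ix_j}{(x_i-tx_j)(x_i-\hbar x_j)},\\
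(J_0)_{ij}&=\frac{(q^2-1)\,x_ix_j}{(x_i-qx_j)(x_j-qx_i)}\qquad(i\neq j).
\end{align*}
So the transpose of $J(w)$ is $J(w^{-1})$.

Let $\lambda/\mu$ be a rim hook of size $h$. Then
$x_i(\varepsilon)=x_i(1+\varepsilon v_i^\mu)$, where
$$
v_i^\mu=-\frac{Q_\mu(x_i)}{x_i\,Q_\lambda'(x_i)}.
$$
Proposition \ref{prop:three} says that $J(t^{-h})v^\mu=0$.

We claim that for fixed $h$ the vectors $v^\mu$ are linearly independent. As
$\deg Q_\mu<n$, it suffices to show this for the polynomials $Q_\mu$, and we
may specialize to $t=q^{-1}$. By \eqref{eq:special}, $Q_\mu/Q_\lambda$ is then
a non-zero multiple of $\prod_c(x-q^c)^{-1}$, where $c$ runs over the contents
of $\lambda/\mu$. These sets of contents are intervals with pairwise distinct
least elements. Comparing poles proves the claim.

Thus $w^n\det J(w)$ vanishes at $w=t^{-h}$ to an order at least equal to the
number of cells of hook length $h$. By transposition the same holds at $w=t^h$.
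This polynomial has degree at most $2n$, and its coefficient of $w^{2n}$ is
$\det J_+$. It therefore equals
$\det J_+\prod_\square(w-t^{h(\square)})(w-t^{-h(\square)})$.
\end{proof}

\subsection{A Lax operator}\label{ss:lax}

Let $W$ be the space of polynomials of degree less than $n$ over $\Kbar$. We
identify it with the space of functions on $\{x_1,\ldots,x_n\}$. Let $M$ be the
invertible operator which multiplies such a function by $x$. If $\ell(g)$
denotes the coefficient of $x^{n-1}$ in $g\in W$, then $Mg=xg-\ell(g)f$.

For $k\geq1$ put $g_k(x):=(e_k^\perp s_\lambda)[A(x)]/s_\lambda[A_0]$. This
polynomial has degree at most $n-k$, and it is zero for $k>n$. Equation
\eqref{eq:a} at $\varepsilon=0$ reads
\begin{equation}\label{eq:vel}
\frac{x_i\,g_1(x_i)}{f(x_i/q)}=(1-x_i)\frac{f(x_i/t)}{f(x_i/\hbar)}.
\end{equation}
In particular $g_1(x_i)\neq0$ for all $i$. Define an operator $L$ on $W$ by
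$$
(Lg)(x_i):=\frac{x_i\,g_1(x_i)}{f(x_i/q)}\;g(x_i/q).
$$
Substituting $Mg=xg-\ell(g)f$ into this definition gives
\begin{equation}\label{eq:rankone}
M^{-1}LM=q^{-1}L-g_1\otimes\ell .
\end{equation}
Next, apply Lemma \ref{lem:fay} to $\tau=s_\lambda/s_\lambda[A_0]$, with
$u=x_i$ and $v$ an indeterminate. We have
$\tau[A-v]=f+\sum_{k\geq1}(-v)^kg_k$, and $\tau[A+x-v]$ is the same expression
evaluated at $x/q$. Comparing powers of $v$ gives
\begin{equation}\label{eq:Lg}
Lg_k=g_k+Mg_{k+1}\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:lax}\text{}
\begin{enumerate}
\item The operator $N:=M^{-1}(1-L)$ is nilpotent.
\item $\det(1-uL)=\prod_\square\big(1-uq^{c(\square)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W_0$ be the generalized kernel of $N$. By \eqref{eq:Lg} we have
$Ng_k=-g_{k+1}$, so $g_1\in W_0$. By \eqref{eq:rankone},
$$
NM=(1-q^{-1})+q^{-1}MN+g_1\otimes\ell .
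$$
We show by induction on $k$ that $N^kg=0$ implies $Mg\in W_0$. The induction
hypothesis gives $MNg\in W_0$. The displayed relation then gives $NMg\in W_0$,
and so $Mg\in W_0$. Thus $W_0$ is stable under $M$. Since the $x_i$ are
distinct and $g_1$ vanishes at none of them, $g_1$ is a cyclic vector for $M$.
Hence $W_0=W$.

(2) Put $D(u):=\det(1-uL)$. By \eqref{eq:rankone},
$$
\frac{D(u)}{D(u/q)}=1+u\,\ell\big((1-uq^{-1}L)^{-1}g_1\big).
$$
The polynomials $b_k:=x^{k-1}g_k$ lie in $W$, and \eqref{eq:Lg} gives
$Lb_k=q^{1-k}(b_k+b_{k+1})$. Moreover
$\ell(b_k)=(e_k^\perp s_\lambda)[A_0]/s_\lambda[A_0]$. Solving this bidiagonal
system, we obtain
$$
\frac{D(u)}{D(u/q)}=\sum_{k\geq0}
\frac{(e_k^\perp s_\lambda)[A_0]}{s_\lambda[A_0]}
\prod_{j=1}^k\frac{uq^{1-j}}{1-uq^{-j}} .
$$
Take $u=q^{-m}$ with $m\geq\lambda_1$. The product over $j$ is then
$(-1)^kh_{m+k}[A_0]/h_m[A_0]$. Expanding the Jacobi--Trudi determinant along
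its first row gives
$\sum_k(-1)^kh_{m+k}\,e_k^\perp s_\lambda=s_{(m,\lambda)}$. So by
\eqref{eq:hook} the right-hand side equals
$$
\frac{s_{(m,\lambda)}[A_0]}{h_m[A_0]\,s_\lambda[A_0]}
=q^n\prod_{i=1}^{l(\lambda)}\frac{1-q^{m+i-\lambda_i}}{1-q^{m+i}}
=\prod_{i=1}^{l(\lambda)}\frac{1-uq^{\lambda_i-i}}{1-uq^{-i}}
=\prod_\square\frac{1-uq^{c(\square)}}{1-uq^{c(\square)-1}}.
$$
This holds for infinitely many $u$, hence identically. Finally, a polynomial
$D$ with $D(0)=1$ is determined by the ratio $D(u)/D(u/q)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gaudin}}

With $d$ as in \eqref{eq:d}, we have
$$
\prod_if(x_i/\gamma)=\gamma^{-n^2}d^n\rho(\gamma),\qquad
\prod_if'(x_i)=d^{n-1}\rho_0 .
$$
Also, the operator $g(x)\mapsto g(x/\gamma)$ on $W$ has determinant
$\gamma^{-\binom n2}$.

We first compute $\det J_+$. To a vector $v$ attach the polynomial $g\in W$
with $g(x_j)=-x_jf'(x_j)v_j$. It is the variation of $f$ when each $\log x_j$
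varies by $v_j$. Put $\widetilde g(x):=g(x/t)$. By \eqref{eq:vel},
$$
(J_+v)_i=\frac{g(x_i/t)}{f(x_i/t)}-\frac{g(x_i/\hbar)}{f(x_i/\hbar)}
=\frac{\big((1-M-L)\widetilde g\big)(x_i)}{(1-x_i)\,f(x_i/t)}.
$$
By Lemma \ref{lem:lax}(1), the operator $1-M-L=M(N-1)$ has determinant
$(-1)^nd$. The map $v\mapsto g$ has determinant $(-1)^nd^n\rho_0$. Multiplying
the determinants of the successive maps, we get
\begin{equation}\label{eq:Jplus}
\det J_+\cdot\frac{\rho(t)}{\rho_0}\prod_i(1-x_i^{-1})
=(-1)^nt^{\binom{n+1}2}.
\end{equation}

Next we compute $\det L$ in two ways. By Lemma \ref{lem:lax}(2) it is
$q^{\kappa(\lambda)}$. By the definition of $L$ and \eqref{eq:vel}, it is
$q^{\binom{n+1}2}\frac{\rho(t)}{\rho(\hbar)}\prod_i(1-x_i)$. Apply the symmetry
\eqref{eq:sym} to the resulting identity. The function $\rho$ does not change
when the $x_i$ are replaced by the $1/(\hbar x_i)$, so
\begin{equation}\label{eq:res}
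\frac{\rho(q)}{\rho(\hbar)}\prod_i(1-\hbar x_i)
=(-\hbar)^nd\;t^{\kappa(\lambda)-\binom{n+1}2}.
\end{equation}

Lemma \ref{lem:hill}, together with \eqref{eq:Jplus} and \eqref{eq:res}, gives
$$
\cH(\bx^\lambda)=\hbar^n\,d\;t^{\kappa(\lambda)}
\prod_\square\big(1-t^{h(\square)}\big)\big(1-t^{-h(\square)}\big).
$$
By \eqref{eq:hook}, the last product is
$(-t)^{-n}t^{-\kappa(\lambda)}s_\lambda\big[\frac1{1-t}\big]^{-2}$. Inserting
the value \eqref{eq:d} of $d$ completes the proof. \qed

\section{The quantum McKay correspondence}\label{s:mckay}

\begin{proposition}\label{prop:spec}
The maps $\widehat F\mapsto F(\bx^\lambda)$ define an isomorphism
$QK_n\to\prod_{\lambda\vdash n}\IK$.
\end{proposition}

\begin{proof}
Put $S:=\cO[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}$. By Theorem \ref{th:quoted},
we have $\cQ_n=S/I$, where $I$ is the ideal of functions vanishing at all
solutions of \eqref{eq:bethe} for transcendental $z$. Hence $\cQ_n$ is flat
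over $\cO$, and $\cQ_n\otimes\IK(z)$ is the reduced coordinate ring of this
finite set of solutions.

By Theorem \ref{th:gaudin}, the Jacobian of \eqref{eq:bethe} is invertible at
$\bx^\lambda$. So $\bx^\lambda$ lifts to a solution with entries in the units
of $R:=\Kbar[[z-t]]$. By \eqref{eq:special}, the $\bx^\lambda$ are pairwise
distinct up to permutation, since a partition is determined by the multiset of
its contents. By Theorem \ref{th:quoted}(2), their lifts are therefore all the
solutions for transcendental $z$.

Evaluation at the lifts gives a map $\cQ_n\otimes_\cO R\to\prod_\lambda R$. It
is injective, because its source is flat over $R$ and it is an isomorphism over
the fraction field of $R$. It is surjective by Nakayama's lemma, because the
$\bx^\lambda$ are distinct. Now reduce modulo $z-t$ and note that
$F(\bx^\lambda)\in\IK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
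The first assertion is Proposition \ref{prop:three}. Identify $Z_n$ with
$\prod_\lambda\IK$ through its action on the $V^\lambda$, and let $\Psi$ be the
isomorphism of Proposition \ref{prop:spec}. By \eqref{eq:central}, both sides
of the stated formula act on $V^\lambda$ by $Q_\lambda(x)/s_\lambda[A_0]$. By
\eqref{eq:sums}, the class $\widehat{B_n}$ takes distinct values at the
$\bx^\lambda$. So it generates $QK_n$, and $\Psi$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The value of $\cH$ follows from Theorem \ref{th:gaudin} and \eqref{eq:hook}. If
an element of $Z_n$ acts on $V^\lambda$ by $\omega_\lambda$, then its
coefficient of the identity is $n!\sum_\lambda\omega_\lambda/h(\lambda)^2$. By
\eqref{eq:central} and Theorem \ref{th:gaudin}, $n!\Tr(a)$ is therefore the
coefficient of the identity in
$\Psi(a)\,\bS\big[\frac1{1-q}\big]\bS\big[\frac1{1-t}\big]$. It remains to note
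that $p_\sigma\big[\frac1{1-q}\big]=\det(1-q\sigma)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}(1) and (2)]
Let $\Pi:\Lambda^n\otimes\IK\to Z_n$ be the linear isomorphism with
$\Pi(\tp_\mu)=K_\mu$. By \eqref{eq:odot}, the map $y\mapsto\Xi\,\Pi(y)$ is an
algebra isomorphism for the product $\odot$. The class sum $K_\mu$ acts on
$V^\lambda$ by
$$
\frac{h(\lambda)\chi^\lambda_\mu}{z_\mu}=h(\lambda)(1-t)^n
\left\langle\tp_\mu,\,s_\lambda\left[\frac X{1-t}\right]\right\rangle .
$$
Hence $\Xi\,\Pi(y)$ acts on $V^\lambda$ by the scalar $\theta_\lambda(y)$ of
\eqref{eq:theta}. This scalar is the restriction of $\Theta(y)$ to
$\xi_\lambda$ when $qt=1$, so (2) follows by localization.

Define $\hTheta(y):=\Psi^{-1}(\Xi\,\Pi(y))$. Its value at $\bx^\lambda$ is
$\theta_\lambda(y)$. For $y=h_{n-1}h_1$ this is $\sum_\square t^{c(\square)}$,
which by \eqref{eq:sums} is also the value of
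$\frac{1-q^{-1}}{1-t}\widehat{B_n^*}$. These values are distinct, so
$h_{n-1}h_1$ generates the algebra and $\hTheta$ is unique. Finally, Theorem
\ref{th:gaudin} and the Cauchy identity give
$$
\Tr\hTheta(y)=\sum_\lambda
\left\langle y,\,s_\lambda\left[\frac X{1-t}\right]\right\rangle
s_\lambda\left[\frac1{1-q}\right]
=\left\langle y,\,h_n\left[\frac X{(1-q)(1-t)}\right]\right\rangle .
$$
By \eqref{eq:euler} this is $\chi(\hilb,\Theta(y))$.
\end{proof}

\section{Positivity of the induced ring structure}\label{s:pos}

Products of class sums have non-negative integer coefficients. So Theorem
\ref{th:C}(3) follows from the next statement.

\begin{proposition}
Write $\Xi=\sum_\sigma\Xi_\sigma\sigma$. Then
$n!^2\,t^{\binom n2}\,\Xi_\sigma\in\IN[t-1]$.
\end{proposition}

\begin{proof}
Put $[k]_t:=(1-t^k)/(1-t)$ and
$c_\lambda(t):=t^{-n(\lambda)}\prod_\square[h(\square)]_t$. By \eqref{eq:hook}
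and \eqref{eq:central}, $\Xi$ acts on $V^\lambda$ by $c_\lambda(t)/h(\lambda)$.
Hence
$$
n!^2\,\Xi_\sigma=\sum_\lambda(\dim V^\lambda)^2\,c_\lambda(t)\,
\chi^\lambda(\sigma).
$$

Consider the Iwahori--Hecke algebra of $S_n$, with basis $T_w$ and quadratic
relation $T_s^2=(t-1)T_s+t$. Let $\chi_t^\lambda$ be its irreducible
characters, and let $|w|$ be the Coxeter length of $w$. The Schur element of
$\chi_t^\lambda$ is $c_\lambda(t)$, so the Schur relations
\cite[Chapters 7--10]{GP} give
$$
\sum_wt^{-|w|}\,\chi_t^\lambda(T_wT_{w^{-1}})
=(\dim V^\lambda)^2\,c_\lambda(t).
$$
Introduce the trace
$\psi_\sigma:=\sum_\lambda\chi^\lambda(\sigma)\chi_t^\lambda$. Then
$$
n!^2\,\Xi_\sigma=\sum_wt^{-|w|}\,\psi_\sigma(T_wT_{w^{-1}}).
$$

The product $T_wT_{w^{-1}}$ is a combination of basis elements with
coefficients in $\IN[t-1]$. Modulo commutators, each basis element is in turn a
combination of the $T_{w_\nu}$ with coefficients in $\IN[t-1]$
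\cite[\S8.2]{GP}. Here $w_\nu$ is a Coxeter element of the Young subgroup
$S_\nu$. Ram's Frobenius formula \cite{Ra} states that
$$
\sum_\lambda\chi_t^\lambda(T_{w_\nu})\,s_\lambda
=(t-1)^{-l(\nu)}\prod_ih_{\nu_i}[(t-1)X].
$$
If $\sigma$ has cycle type $\mu$, pairing with $p_\mu$ gives
$$
\psi_\sigma(T_{w_\nu})=\Big\langle\prod_ih_{\nu_i},\,p_\mu\Big\rangle\,
(t-1)^{l(\mu)-l(\nu)}\prod_j[\mu_j]_t .
$$
The scalar product is a non-negative integer, and it vanishes unless
$l(\mu)\geq l(\nu)$. So $\psi_\sigma(T_{w_\nu})\in\IN[t-1]$. We conclude by
noting that $|w|\leq\binom n2$.
\end{proof}

Recall that $\age(\mu):=n-l(\mu)$.

\begin{corollary}\label{cor:sign}
Consider the product induced on $\Lambda^n$ by the non-equivariant map
$\Theta:\Lambda^n\to K(\hilb)$. The coefficient of $p_\pi$ in the product of
$p_\mu$ and $p_\nu$ is zero or has the sign
$(-1)^{\age(\pi)-\age(\mu)-\age(\nu)}$.
\end{corollary}

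\begin{proof}
By Theorem \ref{th:C}(2), the coefficient of $p_\pi$ in $p_\mu\odot p_\nu$ is a
Laurent polynomial in $t$. Its value at $t=1$ is the coefficient in question.
For real $t>1$, the function $\tp_\mu$ is a positive multiple of
$(-1)^{\age(\mu)}p_\mu$, and $C_{\mu\nu}^\pi\geq0$. Let $t$ tend to $1$.
\end{proof}

\section{Numerical tables}\label{s:tables}

The table gives the eigenvalues of
$\big(\frac{1-t}{1-q^{-1}}\big)^k\,\widehat{\wedge^kB_n}$ in $QK_n$. Replacing
$\lambda$ by its conjugate inverts $q$ and $t$. By \eqref{eq:d}, the entry for
$k=n$ is always the quotient $c_\lambda(q)/c_\lambda(t)$ of two Schur elements.
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{|c||c|c|c|}
\hline
\lambda & k=1 & k=2 & k=3\\
\hline\hline
(2) & [2]_q & \dfrac{[2]_q}{[2]_t} & \\
\hline
(3) & [3]_q & \dfrac{[2]_q[3]_q}{[2]_t} & \dfrac{[2]_q[3]_q}{[2]_t[3]_t}\\
\hline
(2,1) & q^{-1}[3]_q & q^{-1}[3]_q & \dfrac{t\,[3]_q}{q\,[3]_t}\\
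\hline
\end{array}
$$

The product $\odot$ is determined by the element $\Xi$. We abbreviate
$[k]:=[k]_t$.
\begin{itemize}
\item $n=2$:
$$
\Xi=\frac{[2]}{4t}\Big([2]K_{1,1}+(t-1)K_2\Big),\qquad
p_{1,1}\odot p_{1,1}=\frac{[2]^2}{2t}\,(p_{1,1}-p_2).
$$
\item $n=3$, with $a:=t^4+t^3+8t^2+t+1$ and $b:=t^2+3t+1$:
\begin{gather*}
\Xi=\frac{[3]}{36\,t^3}\Big(aK_{1,1,1}+(t-1)[2][3]K_{2,1}+(t-1)^2bK_3\Big),\\
p_{1,1,1}\odot p_{1,1,1}=\frac{[3]}{t^3}
\Big(\frac a6\,p_{1,1,1}-\frac{[2]^2[3]}{2}\,p_{2,1}+\frac{b\,[3]}{3}\,p_3\Big).
\end{gather*}
\end{itemize}
At $t=1$ these products become $2p_{1,1}-2p_2$ and
$6p_{1,1,1}-18p_{2,1}+15p_3$, in agreement with the tables of \cite{B}.

\end{document}
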